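\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\MYC}{\textup{MYC}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathbb M}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\m}
\renewcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
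\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Mycielski's Theorem and a hierarchy below WKL]
{Mycielski's Theorem, Tur\'an densities, and an infinite hierarchy
between WWKL and WKL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Mycielski, for each oracle $A$ there is a perfect tree
such that the join of any finitely many distinct paths is $1$-random
relative to $A$. Hirschfeldt, Jockusch, and Schupp named this principle
MYC-M and asked for its strength. Let $\MYC^d$ be its restriction to
joins of at most $d$ paths. We show that
\[
\MYC^1 < \MYC^2 < \MYC^3 < \cdots < \textup{MYC-M} < \textup{WKL}
\]
over RCA$_0$, with every separation witnessed by an $\omega$-model.
Even all the principles $\MYC^d$ together do not imply MYC-M.

We also show that MYC-M has an $\omega$-model containing no member of a
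deep $\Pi^0_1$ class, and that from $\MYC^2$ on, these principles are
incomparable with the strong forms of Weak Weak K\"onig's Lemma studied
by Greenberg, Miller, and Nies. The proofs combine forcing with the
theory of exchangeable arrays, Bogolyubov's Lemma, and a form of the
Borsuk--Ulam Theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Call a perfect binary tree \emph{$d$-wise random} relative to a set $A$
if the join of any $d$ or fewer distinct paths through it is $1$-random
relative to $A$, and \emph{$\infty$-wise random} relative to $A$ if it
has this property for every $d$. Mycielski \cite{My} proved that, given
countably many relations of measure $1$, there is a perfect set whose
tuples of distinct elements satisfy all of them. As Hirschfeldt,
Jockusch, and Schupp \cite{HJS} explain, this theorem amounts to the
existence of $\infty$-wise random trees relative to every oracle. They
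showed that $A'$ computes such a tree, and began the study of the
following principles. (They consider the second for $d=1,2$, under the
names PTR and RMYC-M.)

\medskip

\noindent\textbf{MYC-M}: Relative to every set there is an
$\infty$-wise random tree.

\medskip

\noindent\textbf{MYC$^d$}: Relative to every set there is a $d$-wise
random tree.

\medskip

Much is known about the case $d=1$. By \cite{HJS}, $\MYC^1$ is
equivalent to the principle PSUB, which says that trees of positive
measure have perfect subtrees. Chong, Li, Wang, and Yang \cite{CLWY}
proved PSUB in WKL$_0$, and reported Patey's result that it does not
imply WKL. It is strictly stronger than WWKL, by \cite{HJS} and
independent work of Barmpalias and Wang \cite{BW}. Further results on
such trees are in \cite{BZ,Wa}. Greenberg, Miller, and Nies \cite{GMN}
and Barmpalias and Wang \cite{BW} also studied principles that ask for
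subtrees of positive measure, which we recall below.

For $d \geq 2$, the bounds obtained in \cite{HJS} are PSUB from below
and ACA$_0$ from above. Question 9.8 of that paper asks whether $A'$
can be replaced by a set of PA degree relative to $A$, whether MYC-M is
provable in WKL$_0$, and whether it implies WKL$_0$ or ACA$_0$. Its
Diagram (7.1) and Question 9.10 leave open whether PSUB, RMYC-M, and
MYC-M are different, and how the last two compare with the principles
of \cite{GMN,BW}. We answer all of these questions.

Our main result, Theorem \ref{main}, is that the strength of
Mycielski's Theorem increases with every increase in arity: for each
$d$, there is an $\omega$-model of $\MYC^d$ in which $\MYC^{d+1}$
fails. There is also an $\omega$-model of all the $\MYC^d$ in which
MYC-M fails. This behavior contrasts with that of Ramsey's Theorem,
whose restrictions to arities $3$ and higher are all equivalent.

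In Section \ref{wklsec}, we show that this whole hierarchy lies below
WKL, and that PA degrees suffice to compute the trees in question. In
Section \ref{turansec}, we introduce a notion of forcing that adds a
$d$-wise random tree. Its conditions are families of forbidden finite
trees with positive Tur\'an density. We use it in Section \ref{deepsec}
to show that MYC-M does not imply WKL, or even the existence of a
member of a deep $\Pi^0_1$ class.

The hierarchy theorem occupies Sections \ref{itersec}--\ref{hiersec}.
In Section \ref{itersec}, we isolate a property of notions of forcing,
called $m$-twisting, and show that a finite iteration of forcings with
this property adds no $(m+1)$-wise random tree. In Section
\ref{martsec}, we verify the property for a forcing that adds subtrees
of positive measure, by a topological argument. In Section
\ref{hiersec}, we verify it for the forcing of Section \ref{turansec}.
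We close with two questions.

Our references for algorithmic randomness and reverse mathematics are
\cite{DH} and \cite{Si}. See \cite{ADR} for $1$-randomness in RCA$_0$.
The results we need from probability, topology, and additive
combinatorics are stated where they are used. We write $\mu$ for the
uniform measure on $2^\omega$ and its finite powers, $[\sigma]$ for the
set of infinite extensions of a string $\sigma$, and $[T]$ for the set
of paths through a tree $T$.

\begin{definition}
A nonempty binary tree is \emph{perfect} if each of its nodes has two
incompatible extensions in the tree. A binary tree $T$ is
\emph{positive} if the ratios $|T \cap 2^n|/2^n$ are bounded away from
$0$. The principles SWWKL, SPSUB, and WSWWKL say that each positive
tree has a positive subtree that is, respectively, positive above each
of its nodes, perfect, and free of dead ends.
\end{definition}

Thus SWWKL implies SPSUB, which implies both WSWWKL and PSUB.

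\section{Mycielski's Theorem and Weak K\"onig's Lemma}
\label{wklsec}

In this section, we show that the splitting levels of an $\infty$-wise
random tree can be fixed in advance. In place of the density-one points
of \cite{HJS}, we use an inequality familiar from the work of Erd\H{o}s
\cite{Er} on complete partite hypergraphs.

\begin{lemma}
\label{double}
Let $F$ be a set of measure $\delta$ in a product of $n$ probability
spaces. The set of $(x_1^0,x_1^1,\ldots,x_n^0,x_n^1)$ such that all
$2^n$ tuples $(x_1^{i_1},\ldots,x_n^{i_n})$ are in $F$ has measure at
least $\delta^{2^n}$.
\end{lemma}

\begin{proof}
Double one coordinate at a time. By the Cauchy--Schwarz inequality,
each doubling replaces the measure by at least its square.
\end{proof}

\begin{theorem}
\label{wklthm}
Every set of PA degree relative to $A$ computes a tree that is
$\infty$-wise random relative to $A$. Furthermore, \textup{WKL}$_0$
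proves \textup{MYC-M}.
\end{theorem}

\begin{proof}
Let $\ell_0=0$ and $\delta_0=1/2$. Let
\[
\delta_{n+1}=\tfrac13\, 2^{-2^{n+1}\ell_n}\,\delta_n^{2^{2^n}},
\]
and let $\ell_{n+1}$ be the least $\ell>\ell_n$ with $2^{n-\ell} \leq
\delta_{n+1}$. From a universal Martin-L\"of test relative to $A$ we
obtain closed classes $\cC_n$ of tuples $(X_\alpha)_{\alpha \in 2^n}$
such that $\mu(\cC_n) \geq 1-\delta_n$ and the join of each tuple in
$\cC_n$ is $1$-random relative to $A$. These classes are given by
uniformly $A$-computable trees $S_n$ of tuples of strings of equal
length.

An \emph{approximation of height $N$} is a map $f : 2^{\leq N}
\rightarrow 2^{<\omega}$ with the following properties.
\begin{enumerate}
\item $|f(\alpha)|=\ell_{|\alpha|}$, and if $|\alpha|<N$ then
$f(\alpha0)$ and $f(\alpha1)$ are distinct extensions of $f(\alpha)$.
\item If $n \leq N$ and $\beta(\alpha) \in 2^N$ extends $\alpha$ for
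each $\alpha \in 2^n$, then $(f(\beta(\alpha)))_{\alpha \in 2^n} \in
S_n$.
\end{enumerate}
The approximations form an $A$-computable, computably bounded tree. An
infinite branch $f$ of this tree determines a perfect tree $T$. Any
finitely many distinct paths through $T$ extend distinct strings
$f(\alpha)$ with $\alpha \in 2^n$, for some $n$, and so can be
completed by leftmost paths to a tuple in $\cC_n$. Hence their join is
$1$-random relative to $A$. It remains to show that there are
approximations of every height.

Let $F_0=\cC_0$. Let $F_{n+1}$ consist of the tuples in $\cC_{n+1}$
such that $X_{\alpha0}$ and $X_{\alpha1}$ agree below $\ell_n$ but not
below $\ell_{n+1}$ for each $\alpha \in 2^n$, and such that every
choice of one set from each of these pairs gives a tuple in $F_n$. We
show by induction that $\mu(F_n) \geq \delta_n$. If this bound holds
for $n$, then $F_n$ has relative measure at least $\delta_n$ in some
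product of $2^n$ cylinders of length $\ell_n$. Applying Lemma
\ref{double} within that product gives a set of doubled tuples of
measure at least $3\delta_{n+1}$. We lose at most $\delta_{n+1}$ by
intersecting it with $\cC_{n+1}$, and at most $2^{n-\ell_{n+1}} \leq
\delta_{n+1}$ by requiring each pair to differ below $\ell_{n+1}$.

Now take $(X_\beta)_{\beta \in 2^N} \in F_N$. By downward induction on
$n$, every choice of strings $\beta(\alpha)$ as in (2) gives a tuple in
$F_n$. In particular, if $\beta$ and $\beta'$ first differ at $n$, then
$X_\beta$ and $X_{\beta'}$ agree below $\ell_n$ but not below
$\ell_{n+1}$. So we obtain an approximation by letting
$f(\alpha)=X_\beta \uhr \ell_{|\alpha|}$ for any $\beta \succcurlyeq
\alpha$.

To carry out the last two paragraphs in RCA$_0$, fix $N$ and replace
each $\cC_n$ by level $\ell_N$ of $S_n$. All measures become ratios of
cardinalities of finite sets, and the inductions are on statements that
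are primitive recursive in $A$. The branch $f$ then exists by bounded
K\"onig's Lemma, which is provable in WKL$_0$.
\end{proof}

\section{Forcing with Tur\'an densities}
\label{turansec}

In this section, we fix $d \in \{1,2,\ldots,\infty\}$ and define a
notion of forcing $\PP_d$ that adds a $d$-wise random tree.

A \emph{stem} is a nonempty set of binary strings of a common length. A
stem $u$ \emph{extends} $t$, written $u \succcurlyeq t$, if $t$ is the
set of restrictions of the elements of $u$ to some length. We identify
a tree without dead ends with the sequence of its levels. A
\emph{transversal} of $u$ over $t$ is a subset of $u$ containing
exactly one extension of each element of $t$.

Let $X_t=\prod_{\sigma \in t}[\sigma]$, and let $\mu_t$ be its uniform
probability measure. A \emph{box of level $\ell$} in $X_t$ is a product
of cylinders of length $\ell$. A set $F \subseteq X_t$ is
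\emph{$d$-ary} if it is a finite intersection of measurable sets, each
depending on at most $d$ coordinates. For $u \succcurlyeq t$, let $F^u$
be the set of points of $X_u$ whose restriction to every transversal
over $t$ is in $F$. If $F$ is $d$-ary then so is $F^u$, and
$(F^u)^v=F^v$ for $v \succcurlyeq u$. Say that $F$ \emph{admits} $u$ if
$u \succcurlyeq t$ and $\mu_u(F^u)>0$, and that $F$ \emph{avoids} a set
of stems if it admits none of them.

\begin{definition}
The \emph{cost} $\kappa(t,W)$ of a finite set $W$ of stems is the
infimum of $1-\mu_t(F)$ over all $d$-ary $F \subseteq X_t$ that avoid
$W$. The cost of an infinite set is the supremum of the costs of its
finite subsets.
\end{definition}

Thus $1-\kappa(t,W)$ is a partite Tur\'an density. For $d=1$ this
notion is close to the hitting cost of Barmpalias and Wang \cite{BW}.
If $F$ admits $v$ and $t \preccurlyeq u \preccurlyeq v$, then $F$
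admits $u$, so closing a set of extensions of $t$ under extension does
not change its cost. Part (2) of the next lemma is a form of
supersaturation \cite{ErS}.

\begin{lemma}
\label{costlem}
\begin{enumerate}
\item $\kappa(t,V \cup W) \leq \kappa(t,V)+\kappa(t,W)$.
\item If $V$ is a finite set of extensions of $t$, then the infimum
defining $\kappa(t,V)$ is attained, and is a rational that can be
computed from $t$ and $V$. Moreover, there is an $N$ such that every
$d$-ary $F$ satisfies
\[
\mu_t(F) \leq 1-\kappa(t,V)+N\sum_{u \in V}\mu_u(F^u).
\]
\item If $\kappa(t,W)<\kappa(t,V)$, then $\kappa(u,W)<1$ for some $u
\in V$ extending $t$.
\item The set of $u \succcurlyeq t$ in which each element of $t$ has at
least two extensions has cost $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Intersect the avoiding sets.

(2) Let $\ell$ bound the lengths of the strings involved. Let $\kappa'$
be the least value of $1-\mu_t(F)$ over the $F$ that avoid $V$ and are
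intersections of sets depending on the first $\ell$ bits of at most $d$
coordinates. Given any $d$-ary $F$, independently choose a uniform
point $x_\rho \in [\rho]$ for each $\rho \in 2^\ell$. Let $F^*$ be the
union of the boxes $\prod_{\sigma}[\rho_\sigma]$ of level $\ell$ such
that $(x_{\rho_\sigma})_\sigma \in F$. Then $F^*$ is an intersection of
the kind just described, and its expected measure is $\mu_t(F)$. If
$F^*$ admits $u$, then the points chosen for some box of level $\ell$
in $X_u$ form an element of $F^u$. This event has probability at most
$N\mu_u(F^u)$, where $N$ bounds the number of such boxes. So the
inequality holds with $\kappa'$ in place of $\kappa(t,V)$. Applying it
to sets that avoid $V$ shows that $\kappa'=\kappa(t,V)$.

(3) We may assume that $V$ is as in (2). Let $F_j$ be a $d$-ary set of
measure at least $1-\kappa(t,W)$ that avoids the first $j$ elements of
$W$. By (2), there are $u \in V$ and $\gamma>0$ such that $\mu_u(F_j^u)
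\geq \gamma$ for infinitely many $j$. Since $F_j^u$ also avoids the
first $j$ elements of $W$, we have $\kappa(u,W) \leq 1-\gamma$.

(4) Let $\delta>0$. For large $\ell$, the probability that two random
points of $X_t$ agree below $\ell$ in some coordinate is less than
$\delta^{2^{|t|}}$. By Lemma \ref{double}, every $F$ of measure at
least $\delta$ then admits a stem of length $\ell$ with exactly two
extensions of each element of $t$.
\end{proof}

We next show that a cost less than $1$ can be made as small as we like
by extending the stem. The Lebesgue Density Theorem does not apply
directly, since the definition of cost provides only a sequence of sets
avoiding larger and larger parts of $W$. We apply it to a limit object
instead, as Elek and Szegedy \cite{ElS} did in proving the hypergraph
removal lemma. For a finite set $S$, an array $(Y_i)_{i \in \omega^S}$
of random variables is \emph{separately exchangeable} if its law is
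unchanged when we apply a permutation of $\omega$ to any one coordinate
of the index.

\begin{theorem}[Aldous, Hoover; see {\cite[Corollary 7.23]{Ka}}]
\label{hoover}
A separately exchangeable array $(Y_i)_{i \in \omega^S}$ with values in
a standard Borel space has the same law as $(f((\xi_{i \uhr J})_{J
\subseteq S}))_{i \in \omega^S}$ for some Borel $f$, where the $\xi$'s
are independent, uniform on $[0,1]$, and indexed by the partial
functions from $S$ to $\omega$.
\end{theorem}

If a component of $Y_i$ depends only on $i \uhr J$, then that component
of $f$ almost surely depends only on the $\xi_{i \uhr I}$ with $I
\subseteq J$. Indeed, two entries whose indices agree exactly on $J$
are independent given these variables, and yet share that component.

\begin{definition}
A \emph{pattern} over $t$ consists of the following.
\begin{enumerate}
\item Independent random variables $\xi_J$ for $J \subseteq t$.
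\item For $\sigma \in t$, a \emph{label} $x_\sigma \in [\sigma]$ that
is a function of $(\xi_\emptyset,\xi_{\{\sigma\}})$ and is independent
of $\xi_\emptyset$.
\item For some sets $J \subseteq t$ with $|J| \leq d$, a bit $e_J$ that
is a function of $(\xi_I)_{I \subseteq J}$.
\end{enumerate}
We \emph{run} the pattern on a finite set $u$ of extensions of elements
of $t$ by taking an independent copy $\xi_I$ of $\xi_J$ for each $I
\subseteq u$ that restricts bijectively onto $J$, and computing labels
$x_\rho$ and bits $e_I$ by the same functions. For a stem $u
\succcurlyeq t$, let $P(u)$ be the probability that $\rho \prec x_\rho$
for all $\rho \in u$ and all bits are $1$. The \emph{null set} of the
pattern is $\{u \succcurlyeq t : P(u)=0\}$. It is closed under
extension.
\end{definition}

\begin{lemma}
\label{patlem}
Let $N$ be the null set of a pattern over $t$, and let $u \succcurlyeq
t$. For a box $b$ in $X_u$, let $\theta(b)$ be the probability that all
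bits are $1$ in a run on $u$, given that the tuple of labels is in $b$.
(Let $\theta(b)=0$ if the latter event has probability $0$.) Let
$\theta_\ell$ be the average of $\theta(b)$ over the boxes of level
$\ell$. Then $1-\kappa(u,N) \geq \liminf_\ell \theta_\ell$. In
particular, if the labels are uniformly distributed then $\kappa(u,N)
\leq 1-P(u)$.
\end{lemma}

\begin{proof}
Let $V \subseteq N$ be finite and let $\ell$ be large. Run the pattern
on the set of all $\rho$ of length $\ell$ that extend an element of $u$
and for which $\rho \prec x_\rho$ has positive probability. Condition
on all of these events. Let $F$ be the union of the boxes in $X_u$,
made from such strings, on which all bits are $1$. Then $F$ is $d$-ary
and has expected measure $\theta_\ell$. If $F$ admits $v \in V$, then
the elements of $v$ have extensions of length $\ell$ on which all bits
are $1$, which has probability $0$ because $P(v)=0$. So some $F$ of
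measure at least $\theta_\ell$ avoids $V$.
\end{proof}

\begin{lemma}
\label{denslem}
If $\kappa(t,W)<1$ and $\epsilon>0$, then $\kappa(u,W) \leq \epsilon$
for some $u \succcurlyeq t$.
\end{lemma}

\begin{proof}
Let $F_k=\bigcap_{|J| \leq d}F_{k,J}$ have measure at least
$1-\kappa(t,W)$ and avoid the first $k$ elements of $W$, where
$F_{k,J}$ depends only on the coordinates in $J$. Choose independent
uniform points $x_{\sigma,n} \in [\sigma]$ for $\sigma \in t$ and $n
\in \omega$. For $i \in \omega^t$, let $Y_i$ consist of the tuple
$(x_{\sigma,i(\sigma)})_\sigma$ and the bits telling which of the
$F_{k,J}$ contain it. These arrays take values in a compact metrizable
space, so their laws converge weakly as $k$ runs through some infinite
set. Theorem \ref{hoover} turns the limit into a pattern. By the law of
large numbers, its labels are uniform even conditionally on
$\xi_\emptyset$. Since the events that define $P$ are clopen, $P(t)>0$
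and $P(v)=0$ for all $v \in W$ extending $t$.

Fix a value of $\xi_\emptyset$ for which all of this remains true. By
the Lebesgue Density Theorem, we can restrict each other $\xi_J$ to an
interval so that $P(t)>1-\epsilon$. This change can only enlarge the
null set. The tuple of labels now has a density $\phi$ on $X_t$. Let
$\theta(x)$ be the probability that all bits are $1$ given that this
tuple is $x$, with $\theta(x)=0$ if $\phi(x)=0$. Then
$\theta>1-\epsilon$ on a set of positive measure, so the average of
$\theta$ over some box $X_u$, with $|u|=|t|$, exceeds $1-\epsilon$. For
almost every $x$ with $\phi(x)>0$, we have $\theta(b) \rightarrow
\theta(x)$ as the box $b$ shrinks to $x$. So by Fatou's Lemma and Lemma
\ref{patlem}, $\kappa(u,W) \leq \epsilon$.
\end{proof}

\begin{definition}
A condition in $\PP_d$ is a pair $(t,W)$ such that $W$ is closed under
extension and $\kappa(t,W)<1$. We let $(t',W') \leq (t,W)$ if $t'
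\succcurlyeq t$ and $W' \supseteq W$.
\end{definition}

If $(t,W)$ is a condition then $t \notin W$, since every set of
positive measure admits $t$.

\begin{proposition}
\label{genprop}
For each $A$, the stems of a sufficiently generic descending sequence
in $\PP_d$ determine a tree that is $d$-wise random relative to $A$.
\end{proposition}

\begin{proof}
The tree is perfect by parts (3) and (4) of Lemma \ref{costlem}. Given
$(t,W)$, there is a closed $d$-ary $F \subseteq X_t$ with
$\mu_t(F)>\kappa(t,W)$ such that any $d$ or fewer coordinates of a
point of $F$ have a join that is $1$-random relative to $A$. Let $V$ be
the set of $u \succcurlyeq t$ that have a transversal whose box is
disjoint from $F$. Then $F$ avoids $V$, so $(t,W \cup V)$ is a
condition. It ensures that any choice of one path above each element of
$t$ gives a point of $F$. A sufficiently generic sequence takes such a
step for arbitrarily long $t$.
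\end{proof}

\section{Mycielski's Theorem and deep classes}
\label{deepsec}

We now show that the converse of Theorem \ref{wklthm} fails in a strong
way. For $\cP \subseteq 2^\omega$, let $\cP \uhr n=\{X \uhr n : X \in
\cP\}$.

\begin{definition}
A set $Z$ \emph{samples} $\cP$ if there are a $\delta>0$ and a
$Z$-computable sequence of rational-valued probability measures $\nu_n$
on $2^n$ such that $\nu_n(\cP \uhr n) \geq \delta$ for all $n$.
\end{definition}

A set that computes a member of $\cP$ samples $\cP$.

\begin{theorem}
\label{sampthm}
If $Z$ does not sample $\cP$ and $T$ is sufficiently generic for
$\PP_\infty$, then $Z \oplus T$ does not sample $\cP$.
\end{theorem}

\begin{proof}
Fix a functional $\Phi$, a rational $\delta>0$, and a condition
$(t,W)$. By Lemma \ref{denslem}, we may assume that $\kappa(t,W) \leq
1/4$. For $S \subseteq 2^n$, let $V_S$ be the set of $u \succcurlyeq t$
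such that $\Phi^{Z \oplus u}(n)$ converges to a probability measure on
$2^n$ that gives $S$ measure less than $\delta$. Suppose that no
extension of $(t,W)$ prevents $\Phi$ and $\delta$ from witnessing that
$Z \oplus T$ samples $\cP$. Then for each $n$, every extension of
$(t,W)$ has a further extension whose stem makes $\Phi$ converge on $n$
to a probability measure on $2^n$. Also, by Lemma \ref{costlem}(3),
$\cP \uhr n$ belongs to
\[
\cK_n=\{S \subseteq 2^n : \kappa(t,V_S) \leq 1/4\}.
\]
These finite sets are uniformly co-c.e.\ relative to $Z$.

Fix $n$. Choose sets $F_j$ and $F_{S,j}$, for $S \in \cK_n$, that have
measure at least $3/4$ and avoid the first $j$ elements of $W$ and
$V_S$, respectively. For $\cS \subseteq \cK_n$, let $w_j(\cS)$ be the
measure of the set of $x \in F_j$ such that $\{S : x \in
F_{S,j}\}=\cS$. Along a subsequence, $w_j$ converges to some $w$. Then
$\sum_{\cS} w(\cS) \leq 1$, and $\sum_{\cS \ni S}w(\cS) \geq 1/2$ for
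each $S \in \cK_n$.

If $w(\cS)>0$ then $(t,W \cup \bigcup_{S \in \cS}V_S)$ is a condition.
Extending it to make $\Phi$ converge on $n$ gives a probability measure
$\nu_{\cS}$ such that $\nu_{\cS}(S) \geq \delta$ for all $S \in \cS$.
So $\sum_{\cS}w(\cS)\nu_{\cS}$ has total mass at most $1$ and gives
every $S \in \cK_n$ mass at least $\delta/2$. Thus $Z$ can search for a
stage and a rational probability measure that gives mass more than
$\delta/3$ to each set not removed from $\cK_n$ by that stage. Since
$\cP \uhr n$ is never removed, $Z$ samples $\cP$, contrary to
hypothesis.
\end{proof}

Bienvenu and Porter \cite{BP} call a $\Pi^0_1$ class $\cP$ \emph{deep}
if there is a computable $f$ such that $\mathbf M(\cP \uhr f(k)) \leq
2^{-k}$ for all $k$, where $\mathbf M$ is the universal
left-c.e.\ continuous semimeasure. The completions of Peano Arithmetic
form one such class. The empty set does not sample a deep class. For if
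it did, then we could extend each $\nu_n$ uniformly to $2^\omega$, and
$\mathbf M$ would dominate a multiple of $\sum_k 2^{-k/2}\nu_{f(k)}$,
contradicting the choice of $f$. We also need the following example.

\begin{lemma}
\label{poslem}
There is a computable positive tree $S$ such that, for each rational
$\gamma>0$, the empty set does not sample the class $\cP_\gamma$ of
subtrees of $S$ that have no dead ends and have at least $\gamma2^n$
nodes of each length $n$.
\end{lemma}

\begin{proof}
We enumerate the complement of $[S]$. For the $e$th triple consisting
of a partial computable function and rationals $\gamma,\delta \in
(0,1]$, choose $N$ with $(1-\gamma)^N<\delta$ and $\ell$ with
$N2^{-\ell} \leq 2^{-e-2}$. Wait for the function to output a
probability measure $\nu$ on strings long enough to code level $\ell$
of a tree. A set of at least $\gamma2^\ell$ strings of length $\ell$
misses $N$ independent random strings with probability less than
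$\delta$. So we can find $N$ strings such that the $\nu$-probability of
coding a level of that size that misses all of them is less than
$\delta$. Remove their cylinders from $[S]$. Every member of
$\cP_\gamma$ misses these strings, and $\mu([S]) \geq 1/2$.
\end{proof}

\begin{corollary}
\label{deepcor}
There is an $\omega$-model of $\textup{RCA}_0+\textup{MYC-M}$ that
contains no member of a deep $\Pi^0_1$ class, and in which
\textup{WSWWKL} fails. In particular, \textup{MYC-M} does not imply
\textup{WKL}.
\end{corollary}

\begin{proof}
There are only countably many deep classes and classes $\cP_\gamma$. By
Proposition \ref{genprop} and Theorem \ref{sampthm}, we can choose
$T_0,T_1,\ldots$ so that each $T_n$ is $\infty$-wise random relative to
the join of the earlier ones, and no finite join of the $T_n$ samples
any of these classes. Take the Turing ideal that they generate.
\end{proof}

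\section{Iterated forcing and colorings}
\label{itersec}

In this section, we give a criterion for a finite iteration to add no
$(m+1)$-wise random tree. Such a tree yields perfect sets on which a
given coloring of $m$-tuples takes few values. If several colorings
take few values, then so does a signed sum of them. Our criterion says
that a generic has almost no control over these sums. A step of the
iteration that satisfies it can be deleted at the price of allowing
more values. When all steps have been deleted, we are left with fixed
perfect sets on which every coloring takes few values, which is absurd.

We begin with a framework that covers both of the forcings we will use.
Each condition has a \emph{stem}, which is a node of a fixed computable
tree of finite objects. Extending a condition extends its stem, and
every condition has extensions with arbitrarily long stems. Let $\cG$
be the space of infinite branches of the tree of stems, with its usual
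topology. A condition $q$ \emph{allows} $u$ if $u$ is an initial
segment of the stem of some $q' \leq q$. Let $[q]$ be the nonempty
closed set of branches all of whose initial segments are allowed by
$q$.

A subset of $\cG$ is \emph{dense below $q$} if it meets $[q']$ for all
$q' \leq q$. A closed set is dense below $q$ if and only if it contains
$[q]$. Call a set \emph{meager} if it is a countable union of sets,
none of which is dense below any condition. The branch determined by a
sufficiently generic descending sequence avoids any given meager set.

\begin{definition}
A \emph{forcing with balls} is a notion of forcing as above, together
with a computable list of codes for \emph{balls}. A ball $B$ has an
\emph{order} $o(B)$, computable from its code, and sets of conditions
$B(1) \subseteq \cdots \subseteq B(o(B))$. We require the following.
\begin{enumerate}
\item[(B1)] For each $N$, every condition has an extension in $B(1)$
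for some ball $B$ of order at least $N$.
\item[(B2)] If $r+r' \leq o(B)$, then any $q \in B(r)$ and $q' \in
B(r')$ have a common extension in $B(r+r')$.
\item[(B3)] If every member of $B(r)$ allows some stem in $V$, then the
same holds for a finite subset of $V$. For finite $V$, this property is
decidable, uniformly in $B$, $r$, and $V$.
\end{enumerate}
\end{definition}

For finite $d$, a ball in $\PP_d$ is given by a stem $t$ with $|t| \geq
d$, a rational $\epsilon>0$, and an order less than $1/\epsilon$. The
set $B(r)$ consists of the conditions $(t,W)$ with $\kappa(t,W) \leq
r\epsilon$. Lemmas \ref{costlem} and \ref{denslem} give (B1) and (B2).
They also give (B3), since every member of $B(r)$ allows a stem in $V$
if and only if $\kappa(t,V)>r\epsilon$ or $V$ contains an initial
segment of $t$.

Now let $\QQ_1,\ldots,\QQ_n$ be forcings with balls, with spaces
$\cG_1,\ldots,\cG_n$. For $\cA \subseteq \prod_i \cG_i$ and $G \in
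\cG_1$, we write $\cA_G$ for the section of $\cA$ at $G$.

\begin{definition}
If $n=0$, then the empty set is \emph{negligible} and the one-point set
is \emph{$r$-large}. If $n>0$, then $\cA$ is \emph{negligible} if
$\cA_G$ is negligible for all $G$ outside a meager set. Given balls
$B_1,\ldots,B_n$ of order at least $r$, the set $\cA$ is
\emph{$r$-large} if
\[
\{G : \cA_G \text{ is $r$-large for } B_2,\ldots,B_n\}
\]
is dense below some $q \in B_1(r)$. We call such a $q$ a
\emph{witness}.
\end{definition}

Largeness is preserved when we enlarge $\cA$ or $r$, and countable
unions of negligible sets are negligible. In the next lemma, the balls
are assumed to have order at least $r+r'$ wherever that sum appears.

\begin{lemma}
\label{largelem}
\begin{enumerate}
\item If $Y$ is a metrizable space and $\cC \subseteq Y \times \prod_i
\cG_i$ is closed, then $\{y : \cC_y \text{ is $r$-large}\}$ is closed.
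For $\Pi^0_1$ classes $\cC \subseteq \prod_i \cG_i$, failing to be
$r$-large is a c.e.\ property of $r$, the balls, and an index for
$\cC$.
\item If $\cA$ is $r$-large, and $\cC$ is closed and $r'$-large, then
$\cA \cap \cC$ is $(r+r')$-large.
\item If $\cA$ is not negligible, then it is $1$-large for some balls
of arbitrarily high order.
\item Let $\cB_0 \supseteq \cB_1 \supseteq \cdots$ be relatively closed
subsets of $\cA$, and let $\cA_G$ be $r$-large. Suppose that for each
$k$, every neighborhood of $G$ contains a $G'$ such that $(\cB_k)_{G'}$
is $r'$-large. Then $(\bigcap_k \cB_k)_G$ is $(r+r')$-large.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1)--(3) by induction on $n$, the case $n=0$ being immediate.

(1) The set $\cD$ of $(y,G)$ such that $\cC_{y,G}$ is $r$-large is
closed. Write its complement as a union of sets $O_j \times \{G : u_j
\prec G\}$ with $O_j$ open. Then $\cC_y$ fails to be $r$-large if and
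only if every $q \in B_1(r)$ allows some $u_j$ such that $y \in O_j$.
By (B3), this is an open condition on $y$. When $Y$ is a product of
spaces of branches, the same argument takes $\Pi^0_1$ indices to
$\Pi^0_1$ indices effectively.

(2) Take a common extension $q \in B_1(r+r')$ of the two witnesses. By
(1), $\cC_G$ is $r'$-large for every $G \in [q]$, and the set of $G$
for which $\cA_G$ is $r$-large is dense below $q$.

(3) Fix a lower bound for the orders. The set of $G$ for which $\cA_G$
is not negligible is not meager. There are only countably many choices
of $B_2,\ldots,B_n$, so for one of them, the set of $G$ for which
$\cA_G$ is $1$-large is dense below some condition. Now use (B1).

(4) Apply (1) with $Y=(\omega+1) \times \cG_1$ to the closed set whose
section at $k$ is the closure $\overline{\cB_k}$ and whose section at
$\omega$ is $\bigcap_k \overline{\cB_k}$. We find that $(\bigcap_k
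\overline{\cB_k})_G$ is $r'$-large. Intersect it with $\cA_G$, using
(2).
\end{proof}

Fix $m \geq 1$. For a prime $p$, a \emph{coloring} is a continuous map
$(2^\omega)^m \rightarrow \Z_p$, where $\Z_p$ is the field with $p$
elements. A \emph{cell of level $k$} is an $m$-tuple of strings of
length $k$. Let $\Omega_k$ be the group of colorings that depend only
on the first $k$ bits of each argument, which we also view as functions
on cells of level $k$. A set $E$ of $m$-tuples is \emph{$C$-sparse} if
\[
|E \cap S^m| \leq C|S|^{m-1}
\]
for every nonempty finite set $S$. We can now state our criterion.

\begin{definition}
\label{twistdef}
A forcing with balls is \emph{$m$-twisting} if the following holds for
each prime $p$. Let $o(B) \geq 2r$, let $q_*$ be a condition, and for
each coloring $c$ let $q_c \in B(r)$ extend $q_*$. Then there is a $q
\leq q_*$ such that, for each stem $u$ allowed by $q$ and each coloring
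$\pi$, there are a number $C$ and a $q' \leq q_*$ with stem extending
$u$ that have the following property.
\begin{itemize}
\item[($*$)] For each stem $v$ allowed by $q'$, there are infinitely
many $k$ for which there exist $c_1,\ldots,c_6 \in \Omega_k$ such that
$q_{c_1},\ldots,q_{c_6}$ have a common extension with stem extending
$v$, and $c_1+c_2+c_3-c_4-c_5-c_6$ agrees with $\pi$ outside a
$C$-sparse set of cells of level $k$.
\end{itemize}
\end{definition}

Note that $C$ does not depend on $v$.

\begin{definition}
A \emph{$K$-configuration} is a tuple
$(R_1,\ldots,R_{m-1},T_1,\ldots,T_K)$ of perfect trees. It
\emph{$(s,a)$-solves} a coloring $c$ if for each $w \in \prod_i [R_i]$,
there are at most $a$ indices $j$ such that $c(w,\cdot)$ takes more
than $s$ values on $[T_j]$.
\end{definition}

\begin{proposition}
\label{elim}
Let $\QQ_1,\ldots,\QQ_n$ be $m$-twisting, and let $\cA$ be $r$-large
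for balls of order at least $8^nr$. Suppose that a $K$-configuration is
assigned continuously to each element of $\cA$, and let $\cA(c,s,a)$ be
the set of elements whose configuration $(s,a)$-solves $c$. If
$p>s^{6^n}$ and $K>6^na$, then there is a coloring $c$ for which
$\cA(c,s,a)$ is not $r$-large.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=0$ then there is a single configuration,
and we let $c$ be a function of the last argument that takes all $p$
values on each $[T_j]$.

Let $n>0$, and suppose that all the sets $\cA(c,s,a)$ are $r$-large.
These sets are relatively closed in $\cA$. Let $q_*$ be a witness for
$\cA$, and let $q_c \in B_1(2r)$ extend both $q_*$ and a witness for
$\cA(c,s,a)$. Take $q \leq q_*$ as in Definition \ref{twistdef}, and
choose $G \in [q]$ such that $\cA_G$ is $r$-large. We will show that
$\cA(\pi,s^6,6a)_G$ is $8r$-large for every coloring $\pi$, which
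contradicts the induction hypothesis for $\cA_G$.

Fix $\pi \in \Omega_\ell$. By Lemma \ref{largelem}(4), it is enough to
find, for each $u \prec G$, a $G' \succ u$ such that
$\cA(\pi,s^6,6a)_{G'}$ is $7r$-large. Take $C$ and $q'$ for $u$ and
$\pi$, and choose $G' \in [q']$ such that $\cA_{G'}$ is $r$-large. Let
\[
L>C((m+K)2^\ell)^{m-1}.
\]
For $k \geq \ell$, let $\cB_k$ be the set of elements of $\cA$ whose
configuration either $(s^6,6a)$-solves $\pi$, or has a tree in which
some node of length $\ell$ has fewer than $L$ extensions of length $k$.
These sets are relatively closed and decreasing. Since the trees are
perfect, their intersection is $\cA(\pi,s^6,6a)$.

Let $v \prec G'$, and let $k \geq \ell$ and $c_1,\ldots,c_6$ be as in
($*$), with exceptional set $E$. We claim that
\begin{equation}
\label{incl}
\bigcap_i \cA(c_i,s,a) \subseteq \cB_k.
\end{equation}
Take a configuration that $(s,a)$-solves each $c_i$, and suppose that
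in each of its trees we can choose $L$ extensions of length $k$ of each
node of length $\ell$. The set $S$ of chosen strings has size at most
$(m+K)2^\ell L$, so $|E \cap S^m|<L^m$. Let $w \in \prod_i[R_i]$. There
are $L^{m-1}$ tuples $w'$ of chosen extensions of $w \uhr \ell$, so for
one of them, fewer than $L$ strings $y \in S$ have $(w',y) \in E$. Thus
each node of length $\ell$ in each $T_j$ has a chosen extension $y$
with $(w',y) \notin E$. For all but at most $6a$ indices $j$, each
$c_i(w',\cdot)$ takes at most $s$ values on $[T_j]$. For those $j$, the
function $\pi(w,\cdot)=\pi(w',\cdot)$ takes at most $s^6$ values on
$[T_j]$. This proves \eqref{incl}.

Let $q''$ be the common extension given by ($*$), and choose $G'' \in
[q'']$ such that $\cA(c_1,s,a)_{G''}$ is $r$-large. By Lemma
\ref{largelem}(1), the closure of each $\cA(c_i,s,a)$ also has an
$r$-large section at $G''$. By Lemma \ref{largelem}(2) and
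\eqref{incl}, $(\cB_k)_{G''}$ is $6r$-large. Here $G''$ extends $v$,
and both $v$ and $k$ can be taken arbitrarily large. So by Lemma
\ref{largelem}(4), $\cA(\pi,s^6,6a)_{G'}$ is $7r$-large.
\end{proof}

The proposition is purely topological. Effectiveness enters through
Lemma \ref{largelem}(1), which lets us search for the counterexamples
that it provides.

\begin{theorem}
\label{negthm}
Let $\QQ_1,\ldots,\QQ_n$ be $m$-twisting. For all $(G_1,\ldots,G_n)$
outside a negligible set, every perfect tree $T$ computable from $G_1
\oplus \cdots \oplus G_n$ has $m+1$ distinct $T$-computable paths whose
join is not $1$-random.
\end{theorem}

\begin{proof}
Let $K=6^n+1$. Say that a $K$-configuration \emph{hits} an open set $U
\subseteq (2^\omega)^{m+1}$ if for some $j<j'$ there are nodes of
$R_1,\ldots,R_{m-1},T_j,T_{j'}$ such that the product of their
cylinders is contained in $U$. For a functional $\Phi$ and a clopen
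$U$, let $\cC(\Phi,U)$ be the $\Pi^0_1$ class of oracles in $\prod_i
\cG_i$ on which the output of $\Phi$, read as a tuple of $m-1+K$ sets
of strings, never exhibits such nodes.

List the tuples consisting of a functional $\Phi$ and balls
$B_1,\ldots,B_n$ of order at least $2 \cdot 8^n$. For the $e$th tuple
and each $i$, search for a clopen $U$ of measure at most $2^{-e-i-1}$
such that $\cC(\Phi,U)$ is not $1$-large. Put the first one found, if
any, into $\cU_i$. Then $\cU_0,\cU_1,\ldots$ are uniformly $\Sigma^0_1$
and $\mu(\cU_i) \leq 2^{-i}$.

Fix $\Phi$ and $i$. We claim that the set $\cA$ of oracles on which
$\Phi$ computes a $K$-configuration that does not hit $\cU_i$ is
negligible. Otherwise, $\cA$ is $1$-large for some balls as above. Let
$e$ be the corresponding index, and let $\eta=2^{-e-i-1}$. If the
search found a set $U$, we would have $\cA \subseteq \cC(\Phi,U)$,
which is impossible. So $\cC(\Phi,U)$ is $1$-large, and hence $\cA \cap
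\cC(\Phi,U)$ is $2$-large, for every clopen $U$ of measure at most
$\eta$.

Take $s$ large and a prime $p$ with $s^{6^n}<p \leq 2s^{6^n}$, so that
$p^{2s}(1-\eta/2)^{s^2}<1/2$. Given a coloring $c$, form $D \subseteq
\Z_p^2$ by including each pair independently with probability $\eta/2$,
and let
\[
U=\{(w,y,z) : (c(w,y),c(w,z)) \in D\}.
\]
With probability at least $1/2$ we have $\mu(U) \leq \eta$, and with
probability more than $1/2$ the set $D$ meets every product of two sets
of size $s$. Fix a $D$ with both properties. A configuration that does
not hit $U$ must $(s,1)$-solve $c$, so $\cA(c,s,1)$ is $2$-large. Since
$c$ was arbitrary, this contradicts Proposition \ref{elim} and proves
the claim.

Let $(G_1,\ldots,G_n)$ avoid all these negligible sets, and let it
compute the perfect tree $T$. Choose $m-1+K$ pairwise incompatible
nodes of $T$. The restrictions of $T$ to any extensions of these nodes
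form a configuration that hits every $\cU_i$. So, working through
$i=0,1,\ldots$ in turn, we can $T$-computably extend the nodes to paths
$W_1,\ldots,W_{m-1},Y_1,\ldots,Y_K$ such that for each $i$, some tuple
$(W_1,\ldots,W_{m-1},Y_j,Y_{j'})$ with $j<j'$ is in $\cU_i$. One of
these tuples is in infinitely many $\cU_i$, and its join is not
$1$-random.
\end{proof}

\section{Martingales and the Borsuk--Ulam Theorem}
\label{martsec}

In this section, we define a forcing $\MM$ that adds solutions to
SWWKL, and show that it is $m$-twisting for every $m$. It works by
majorizing martingales. Such majorants are studied in \cite{GMN}, and
the restriction to martingales of bounded variance was proposed by Liu
\cite{Liu}.

For $g \in L^2(2^\omega)$, let $g(\sigma)$ be the mean of $g$ on
$[\sigma]$. A stem of $\MM$ is a positive rational-valued function $u$
on some $2^{\leq k}$ such that $2u(\sigma)=u(\sigma0)+u(\sigma1)$
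whenever $|\sigma|<k$. A condition is a pair $(u,g)$ such that $0 \leq
g \in L^2$ and $g(\sigma)<u(\sigma)$ on the domain of $u$. We let
$(u',g') \leq (u,g)$ if $u'$ extends $u$ and $g' \geq g$. Thus $(u,g)$
allows an extension $v$ of $u$ if and only if $(v,g)$ is a condition.

A ball is given by a stem $t$ with domain $2^{\leq k}$, a nonnegative
rational-valued locally constant function $f$, a rational $\epsilon>0$,
and an order $N$ such that $f(\sigma)+2^kN\epsilon<t(\sigma)$ for all
$\sigma \in 2^k$. We let
\[
H_r=\{h \in L^2 : h \geq 0 \text{ and } \|h\|_2 \leq r\epsilon\}
\quad\text{and}\quad
B(r)=\{(t,f+h) : h \in H_r\}.
\]
To verify (B1) for a condition $(t,g)$, take $\epsilon$ small, choose
$f$ with $\|g-f\|_2 \leq \epsilon$, and let $h=\max(g-f,0)$. For (B2),
add the two functions $h$. For (B3), note that $H_r$ is compact and
metrizable in the weak topology, and that allowing a given stem is an
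open condition on $h$. Whether finitely many of these open sets cover
$H_r$ is a first-order question about finitely many real numbers
$h(\sigma)$, and so is decidable by Tarski's Theorem.

\begin{lemma}
\label{swlem}
For each positive tree $S$ there is a $q \in \MM$ such that every $M
\in [q]$ computes a positive subtree of $S$ that is positive above each
of its nodes.
\end{lemma}

\begin{proof}
Let $g$ be the characteristic function of the complement of $[S]$. Let
$q=(t,g)$, where $t$ is defined only at the root and has a value
between $\int g$ and $1$. If $M \in [q]$ then $M(\sigma)>1$ for all
$\sigma \notin S$. Since $\min(M,1)$ is a supermartingale, we can
$M$-computably define, level by level, a rational martingale $M'$ with
the same initial value as $M$ such that $\min(M,1) \leq M' \leq 1$.
Then $\{\sigma : M'(\sigma)<1\}$ is a nonempty subtree of $S$. If it
contains $\sigma$, then it contains a fraction of at least
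$1-M'(\sigma)$ of the extensions of $\sigma$ of each length.
\end{proof}

We use the following form of the Borsuk--Ulam Theorem.

\begin{theorem}[Volovikov \cite{Vo}]
\label{vol}
Let $p$ be prime. Suppose that the group $\Z_p^a$ acts on a finite
$n$-connected cell complex $X$, and acts orthogonally on $\mathbb
R^{n+1}$ with no nonzero vector fixed by the whole group. Then every
continuous equivariant map $X \rightarrow \mathbb R^{n+1}$ has a zero.
\end{theorem}

The next lemma is a variant of a Ramsey theorem of Farah and Solecki
\cite{FS}. The proof follows the pattern of Alon's proof \cite{Al} of
the necklace splitting theorem.

\begin{lemma}
\label{bulem}
Let $k \geq \ell$, and let $\Omega_k$ be covered by sets
$\cK_1,\ldots,\cK_N$. Then there is a $j$ such that for each $\pi \in
\Omega_\ell$, there are $c,c' \in \cK_j$ for which $c-c'$ agrees with
$\pi$ on all but at most $C=N|\Omega_\ell|$ cells of level $k$.
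\end{lemma}

\begin{proof}
The product probability measures on $\Omega_k$ form a convex polytope,
namely a product of simplices with one factor for each cell. Let $X$ be
the union of its faces of dimension at most $C$. Then $X$ is
$(C-1)$-connected, and $\Omega_\ell$ acts on it by translation. Map
$\nu \in X$ to the $N$ functions $\pi \mapsto \nu(\cK_j-\pi)$ on
$\Omega_\ell$, each with its mean subtracted. This is a continuous
equivariant map into a representation of dimension less than $C$ with
no nonzero fixed vector. By Theorem \ref{vol}, there is a $\nu \in X$
for which each $\nu(\cK_j-\pi)$ is independent of $\pi$.

Choose $j$ with $\nu(\cK_j)>0$. For each $\pi$ there is a $z_\pi$ in
the support of $\nu$ such that $z_\pi+\pi \in \cK_j$. All but at most
$C$ factors of $\nu$ are point masses, so we can take $c=z_\pi+\pi$ and
$c'=z_0$.
\end{proof}

\begin{proposition}
\label{marttwist}
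The forcing $\MM$ is $m$-twisting for every $m \geq 1$.
\end{proposition}

\begin{proof}
In the setting of Definition \ref{twistdef}, write $q_c=(t,f+h_c)$ with
$h_c \in H_r$. Say that $O \subseteq H_r$ \emph{realizes} $\pi$ if for
some $C$ and infinitely many $k$, there are $c,c' \in \Omega_k$ with
$h_c,h_{c'} \in O$ such that $c-c'$ agrees with $\pi$ on all but at
most $C$ cells. There is an $h \in H_r$ each of whose weak
neighborhoods realizes every $\pi$. Otherwise, $H_r$ would be covered
by finitely many sets $O_j$, each failing to realize some $\pi_j$,
which would contradict Lemma \ref{bulem} for the sets $\cK_j=\{c \in
\Omega_k : h_c \in O_j\}$.

Let $q=(t,f+2h)$. This is a condition because $o(B) \geq 2r$, and it
extends $q_*$ because $h$ is a weak limit of functions $h_c$. Let $u$
be an extension of $t$ allowed by $q$, and let $\pi$ be a coloring.
Choose a compact neighborhood $O$ of $h$ such that $(u,f+g+g')$ is a
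condition for all $g,g' \in O$. Let $C$ and the pairs $c_k,c'_k$
witness that $O$ realizes $\pi$. Along a subsequence, $h_{c_k}$ and
$h_{c'_k}$ converge weakly to some $g,g' \in O$. Let $q'=(u,f+g+g')$,
which again extends $q_*$.

If $q'$ allows an extension $v$ of $u$, then $(v,f+h_{c_k}+h_{c'_k})$
is a condition for infinitely many $k$, and it extends $q_{c_k}$ and
$q_{c'_k}$. So ($*$) holds with the colorings
$c_k,c_k,c_k,c'_k,c_k,c_k$.
\end{proof}

\section{The hierarchy theorem}
\label{hiersec}

In this section, we show that $\PP_d$ is $m$-twisting for $2 \leq d
\leq m$, and deduce our main result. The proof of Proposition
\ref{marttwist} used the fact that two conditions can be merged by a
weakly continuous operation. For $\PP_d$ we will instead use
exchangeability to analyze which cells a tuple of paths can carry
information about.

We need two tools. The first comes from Bogolyubov's Lemma (see
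\cite[Chapter 4]{TV}), which says that if $\cK \subseteq \Z_p^N$ has
density at least $\alpha$, then $\cK+\cK-\cK-\cK$ contains a subspace
of codimension at most $2/\alpha^2$.

\begin{lemma}
\label{boglem}
Let $m \geq 2$ and $\alpha>0$. There is an $N$ such that for every $k$
and every $\cK \subseteq \Omega_k$ of density at least $\alpha$, there
is a set $S$ of at most $N$ strings of length $k$ with the following
property. Each $z \in \Omega_k$ that vanishes on $S^m$ agrees with an
element of $\cK+\cK-\cK-\cK$ outside a $1$-sparse set.
\end{lemma}

\begin{proof}
The set $\cK+\cK-\cK-\cK$ contains $\Lambda^\perp$ for a subspace
$\Lambda$ of $\Omega_k$ of dimension at most $D=\lceil 2/\alpha^2
\rceil$. Start with the empty set $Q$ of cells. As long as some $\chi
\in \Lambda$ is nonzero on at least one and at most $(mD)^m$ cells
outside $Q$, add these cells to $Q$. Each step enlarges the subspace of
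elements of $\Lambda$ that vanish outside $Q$, so there are at most $D$
steps. Let $S$ be the set of strings occurring in the final $Q$.

Let $\Lambda'$ be the space of restrictions of elements of $\Lambda$ to
the complement of $Q$. Each nonzero element of $\Lambda'$ is nonzero on
more than $(mD)^m$ cells. Choose cells $y_1,y_2,\ldots$ outside $Q$ as
follows. If some nonzero $\chi \in \Lambda'$ vanishes on
$y_1,\ldots,y_i$, let $y_{i+1}$ be a cell on which $\chi$ is nonzero
and that contains a string not occurring in $y_1,\ldots,y_i$. This
process stops within $D$ steps. Since each $y_i$ contains a new string,
any set $S'$ of strings has at most $|S'|$ of the $y_i$ in its $m$th
power, so the $y_i$ form a $1$-sparse set.

The evaluations at the $y_i$ span the dual of $\Lambda'$. So if $z$
vanishes on $Q$, then there is a $z'$ that vanishes off the $y_i$ and
satisfies $z-z' \in \Lambda^\perp$.
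\end{proof}

The second tool is the box norm inequality used by Gowers \cite{Go}, in
the following form.

\begin{lemma}
\label{gowers}
Let $S$ be a nonempty finite set, and let $(f_i,(g^s_i)_{s \in S})_{i
\in \omega^S}$ be a separately exchangeable array of complex random
variables bounded by $1$, such that $g^s_i$ does not depend on $i(s)$.
If the $f_i$ for $i \in \{0,1\}^S$ are independent and have mean $0$,
then $\EE[f_i\prod_s g^s_i]=0$.
\end{lemma}

\begin{proof}
Average $f_i\prod_s g_i^s$ over $i \in \{0,\ldots,N-1\}^S$, and apply
the Cauchy--Schwarz inequality once in each coordinate. The
$2^{|S|}$th power of the absolute value of the average is then bounded
by the average, over all choices of two values for each coordinate, of
the product of the $2^{|S|}$ corresponding $f_i$, with alternate
factors conjugated. Such a product has expectation $0$ unless the two
values coincide in some coordinate. Take expectations and let $N
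\rightarrow \infty$.
\end{proof}

\begin{theorem}
\label{treetwist}
If $2 \leq d \leq m<\infty$, then $\PP_d$ is $m$-twisting.
\end{theorem}

\begin{proof}
We first describe the idea. A finite tuple $x$ of paths is compatible
with a set $\cK$ of colorings. By Lemma \ref{boglem}, sums of elements
of $\cK$ can be prescribed almost freely outside boundedly many cells,
which depend on $x$. In a limit, each of these cells depends on a
well-defined subtuple of $x$, its support. We show that the colors of
cells whose support has size at least $d$ can be shifted freely. For
each smaller support, we can shift all but a fixed number of the
colors. The cells that remain form a sparse set.

In the setting of Definition \ref{twistdef}, write $q_c=(t,W_c)$, and
let $W_*$ be the second component of $q_*$. Then $W_* \subseteq W_c$,
and there is an $\epsilon<1/2$ such that $\kappa(t,W_c) \leq \epsilon$
for all $c$.

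\medskip

\emph{Step 1: A limit law.} For each $k$ and $c \in \Omega_k$, choose a
set $F_c=\bigcap_{J}F_{c,J}$ of measure at least $1-\epsilon$ that
avoids a large finite part of $W_c$. Here $J$ ranges over the subsets
of $t$ of size $d$, the set $F_{c,J}$ depends only on the coordinates
in $J$, and we suppress the dependence on $k$. We take the finite parts
to include the first $k$ elements of $W_*$, and to be so large that the
following holds. If $v$ is one of the first $k$ extensions of $t$, and
$c_1,\ldots,c_6 \in \Omega_k$ are such that $(v,\bigcup_i W_{c_i})$ is
not a condition, then
\begin{equation}
\label{small}
\mu_v\Bigl(\bigcap_i F^v_{c_i}\Bigr) \leq 2^{-k}|\Omega_k|^{-6}.
\end{equation}

A \emph{vertex} is a pair $a=(\sigma,i) \in t \times \Z$, and $\sigma$
is its \emph{type}. It is \emph{ordinary} if $i \geq 0$, and a
\emph{parameter} otherwise. A set of vertices is \emph{local} if it has
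at most $d$ elements, all of different types. Independently choose a
uniform $x_a \in [\sigma]$ for each vertex $a$ of type $\sigma$, and
uniform colorings $c^0,c^1,\ldots \in \Omega_k$. For a local set $J$ of
size $d$, say that $c$ \emph{passes} $J$ if $(x_a)_{a \in J}$ satisfies
the corresponding constraint of $F_c$. For a finite set $A$ of
vertices, let $\cK_A$ be the set of $c \in \Omega_k$ that pass all
local subsets of $A$ of size $d$.

For each finite $A$ and $j \geq 1$, list with repetitions the strings
in the set that Lemma \ref{boglem} gives for $\cK_A$ and $\alpha=1/j$.
We use a fixed rule that produces a list whose length depends only on
$j$, with a default list if the density of $\cK_A$ is less than $1/j$.
Call the places in these lists \emph{terms over $A$}, so that each term
has a random string of length $k$ as its value. Add one more term over
$A$, whose value is the bitwise sum of the $x_a \uhr k$ for $a \in A$.
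Consider the following random variables.
\begin{enumerate}
\item[(a)] The $x_a$, the densities of the $\cK_A$, the values of the
terms padded with zeros to elements of $2^\omega$, and the bits telling
which pairs of terms have equal values.
\item[(b)] For each $n$, the bits $e^n_J$ telling which sets $J$ are
passed by $c^n$, and the values of $c^n$ on $m$-tuples of terms.
\end{enumerate}
Together they take values in a compact metrizable space. Pass to an
infinite set of $k$ along which their laws converge weakly. Until Step
5 we work with the limit law. It is invariant under type-preserving
permutations of the vertices, and under permutations of the indices
$n$.

In the limit, the equality bits define an equivalence relation on
terms. Call its classes \emph{points}, and call $m$-tuples of points
\emph{cells}. Each cell has a position in $(2^\omega)^m$, at which any
coloring $\pi$ can be evaluated, and it has colors $c^0,c^1,\ldots$.
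Given the variables (a), all the colors of all the cells are
independent and uniform, since this is true for each $k$.

\medskip

\emph{Step 2: Supports.} For a finite set $I$ of ordinary vertices, let
$\cl(I)$ be the set of points given by terms that involve only
parameters and elements of $I$. We claim that almost surely
\[
\cl(I) \cap \cl(I')=\cl(I \cap I').
\]
Let $\tau_0$ and $\tau'$ be such terms for $I$ and $I'$. Obtain
$\tau_1,\ldots,\tau_N$ from $\tau_0$ by replacing the vertices in $I
\setminus I'$ with $N$ disjoint sets of new parameters of the same
types. The events $\tau_i=\tau'$ for $i \leq N$ are exchangeable, so
the probability that only the one with $i=0$ occurs is at most
$1/(N+1)$. The claim follows.

So each cell lies in $\cl(I)^m$ for a least $I$, which we call its
\emph{support}. The terms given by bitwise sums ensure that each $I$ is
the support of infinitely many cells. List these cells without
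repetition, in order of first appearance in a fixed enumeration of
tuples of terms. The enumeration depends on an ordering of $I$, which
we carry along when we permute vertices. We order local sets by type.
Let $y_I$ be the sequence of positions of these cells, and let $b^n_I
\in \Z_p^\omega$ be the sequence of their colors under $c^n$. The
$b^n_I$ are independent and uniform.

From now on, all vertices are ordinary. Call
$((e^n_J)_J,(b^n_I)_I)$ the $n$th \emph{slice}. By de Finetti's
Theorem, the slices have a limiting empirical distribution $\nu$, and
given $\nu$ and the variables (a), they are independent with law $\nu$.
By the law of large numbers, the density of $\cK_A$ is the
$\nu$-probability that $e_J=1$ for all $J \subseteq A$. The \emph{local
part} of a slice consists of the $e_J$ and the $b_I$ with $I$ local.

We claim that almost surely, under $\nu$, the $b_I$ with $I$ nonlocal
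are uniform, and independent of each other and of the local part. View
a slice as an element of a compact abelian group, and let $\psi$ be a
character that is nontrivial on some nonlocal $b_I$. It is enough to
show that $\int \psi\,d\nu=0$ almost surely. Write $\psi$ as a finite
product $\prod_I \psi_I$ of nontrivial characters, where $\psi_I$
depends only on $b_I$ and, if it is defined, $e_I$. Then
\[
\EE\Bigl|\int\psi\,d\nu\Bigr|^2=
\EE\prod_I \psi^0_I\overline{\psi^1_I},
\]
where superscripts indicate slices. Choose a maximal nonlocal $I$ in
this product. Every superset of $I$ is nonlocal, so every other factor
omits some vertex of $I$. Now let each vertex of $I$ range over its own
infinite set of new vertices of the same type. The resulting copies of
$\psi^0_I\overline{\psi^1_I}$ concern cells with different supports, so
they are independent with mean $0$. By Lemma \ref{gowers}, the
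expectation is $0$, as required.

\medskip

\emph{Step 3: The local part.} Consider the array indexed by $\omega^{t
\cup \{*\}}$ whose entry, at a choice of one vertex of each type and an
index $n$, consists of the $x_a$, $y_I$, $b^n_I$, and $e^n_J$ for the
local sets among the chosen vertices. Apply Theorem \ref{hoover} to it.
We obtain independent variables $\zeta_I$ and $h^n_I$ for local $I$,
the latter being the ones that involve the coordinate $*$. Here $x_a$
is a function of $(\zeta_\emptyset,\zeta_{\{a\}})$, the sequence $y_I$
is a function of $(\zeta_{I'})_{I' \subseteq I}$, and $b^n_I$ and
$e^n_I$ are functions of $(\zeta_{I'},h^n_{I'})_{I' \subseteq I}$. In
this representation, the local part of $\nu$ is the conditional law of
the local part of one slice given all the $\zeta$'s. We fix one slice
and drop the superscript.

For a nontrivial character $\phi$ of $\Z_p^\omega$, apply Lemma
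\ref{gowers} to $\phi(b_I)$, with $S$ consisting of $*$ and the types
in $I$. It shows that $\phi(b_I)$ is orthogonal to every product of
bounded functions of the individual variables $\zeta_{I'}$ with $I'
\subseteq I$ and $h_{I'}$ with $I' \subsetneq I$. So $b_I$ is uniform
and independent of these variables. We can therefore generate $h_I$ by
first choosing $b_I$ uniformly, and then using a new uniform variable
$h'_I$ to sample from the conditional law of $h_I$ given $b_I$ and
these variables. Making this substitution for all local $I$, in order
of size, we may assume that
\[
h_I=(b_I,h'_I),
\]
with independent uniform components.

\medskip

\emph{Step 4: The conditions $q$ and $q'$.} For a local $J$ of size
$d$, let $e^*_J(h)=1$ if $e_J=1$ has probability more than $1/2$ when
$h_J$ is resampled and all other variables are held fixed, and let
$e_J^*(h)=0$ otherwise. The variables $\xi_I=(\zeta_I,h_I)$, the labels
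$x_a$, and the bits $e^*_J$ form a pattern over $t$ with uniform
labels. Denote its probabilities by $P$ and its null set by $N$. With
one vertex of each type, some $e_J$ is $0$ with probability at most
$\epsilon$, so $P(t) \geq 1-2\epsilon>0$.

The $h_J$ with $|J|=d$ are independent, and each affects only its own
bit $e_J$. So if $P(v)>0$, then $v$ also has positive probability for
the bits $e_J$, and hence $v \notin W_*$ by the choice of the $F_c$. By
Lemma \ref{patlem}, $q=(t,N \cup W_*)$ is a condition extending $q_*$.

Let $u \succcurlyeq t$ be allowed by $q$, so that $P(u)>0$, and let
$\pi$ be a coloring. Let $\pi_I \in \Z_p^\omega$ be the sequence of
values of $\pi$ at the positions $y_I$. Given $D \in \omega$, obtain
$\pi_I^D$ from $\pi_I$ by changing the first $D$ entries to $0$ if
$|I|<d$, and making no change if $|I|=d$. Let
\[
\widetilde h_I=(b_I+\pi^D_I,h'_I).
\]
Given the $\zeta$'s, the family $\widetilde h$ has the same law as $h$.
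Consider the pattern with bits $e^*_J(h)e^*_J(\widetilde h)$, and
denote its probabilities by $P_D$ and its null set by $N_D$. Then $N
\subseteq N_D$.

The bit $e^*_J$ depends only on the $\zeta$'s and the $h_I$ with
$|I|<d$. For these $I$, the shift $\pi^D_I$ tends to $0$ in
$\Z_p^\omega$ as $D \rightarrow \infty$. Since translation is
continuous in $L^1$, we have $P_D(u) \rightarrow P(u)$. Fix $D$ with
$P_D(u)>0$. By Lemma \ref{patlem}, $q'=(u,N_D \cup W_*)$ is a condition
extending $q_*$.

Call a cell \emph{exceptional} if it is among the first $D$ cells with
support $I$ for some local $I$ with $|I|<d$. Let $S$ be a nonempty
finite set of points. The points occurring in exceptional cells have
supports of size less than $d$, so the supports of the exceptional
cells in $S^m$ lie within a set of at most $(d-1)|S|$ vertices. There
are thus at most $(d|S|)^{d-1}$ such supports. Since $d \leq m$, the
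exceptional cells form a $Dd^{d-1}$-sparse set. Let $C=Dd^{d-1}+1$.

\medskip

\emph{Step 5: Verification of $(*)$.} Let $v \succcurlyeq u$ be allowed
by $q'$, so that $P_D(v)>0$. Identify $v$ with a set $A$ of vertices of
the corresponding types, and let $x=(x_a)_{a \in A}$. Restrict all
slices to subsets of $A$. If $e^*_J(h)=e^*_J(\widetilde h)=1$, then the
events $e_J(h)=1$ and $e_J(\widetilde h)=1$ each have probability more
than $1/2$ over the choice of $h_J$, so both occur with positive
probability. The $h_J$ are independent, so with positive probability,
$x \in X_v$ and $e_J(h)=e_J(\widetilde h)=1$ for all $J$.

The local parts determined by $h$ and $\widetilde h$ almost surely lie
in the topological support of their common conditional law, which is
the local part of $\nu$. By Step 2, they can be completed to elements
of the support of $\nu$ by any values of the nonlocal $b_I$. So with
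positive probability, $x \in X_v$ and the support of $\nu \times \nu$
contains a pair of slices in which all the bits $e_J$ are $1$, and
whose colors differ by $\pi$ on all nonexceptional cells.

When this happens, the density of $\cK_A$ exceeds $1/j$ for some $j$,
and every neighborhood of the pair has positive $\nu \times
\nu$-measure. Hence there is a fixed $j$ for which the following event
has positive probability, where $S$ is the set of values of the terms
listed for $A$ and $j$.
\begin{quote}
We have $x \in X_v$, the density of $\cK_A$ exceeds $1/j$, both $c^0$
and $c^1$ pass all local $J \subseteq A$ of size $d$, and the cells in
$S^m$ on which $c^1-c^0$ differs from $\pi$ form a $(C-1)$-sparse set.
\end{quote}
This event is open, since it is determined by finitely many discrete
variables and one strict inequality. So its probability is bounded away
from $0$ for all large $k$ in our subsequence.

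For these $k$, by \eqref{small}, the event occurs for some $x$ such
that $(v,\bigcup_i W_{c_i})$ is a condition for all $c_1,\ldots,c_6 \in
\cK_A$. Let $c_1=c^1$ and $c_4=c^0$. Let $z$ be $0$ on $S^m$ and equal
to $\pi-c_1+c_4$ elsewhere. By Lemma \ref{boglem}, there are
$c_2,c_3,c_5,c_6 \in \cK_A$ such that $c_2+c_3-c_5-c_6$ agrees with $z$
outside a $1$-sparse set. Then $c_1+c_2+c_3-c_4-c_5-c_6$ agrees with
$\pi$ outside a $C$-sparse set, and $(v,\bigcup_i W_{c_i})$ extends
each $q_{c_i}$.
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{main}
\begin{enumerate}
\item For each $d \geq 1$, there is an $\omega$-model of
$\textup{RCA}_0+\textup{SWWKL}+\MYC^d$ in which $\MYC^{d+1}$ fails.
\item There is an $\omega$-model of $\textup{RCA}_0+\textup{SWWKL}$ in
which $\MYC^d$ holds for all $d$ but \textup{MYC-M} fails.
\end{enumerate}
In both cases, the failure occurs for the empty oracle.
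\end{theorem}

\begin{proof}
Let $\QQ_i=\MM$ for odd $i$. For even $i$, let $\QQ_i=\PP_d$ in case
(1) with $d \geq 2$, let $\QQ_i=\MM$ in case (1) with $d=1$, and let
$\QQ_i=\PP_i$ in case (2). Theorem \ref{negthm} provides a negligible
set for each $n$ and $m$ such that $\QQ_1,\ldots,\QQ_n$ are
$m$-twisting.

Choose $G_1,G_2,\ldots$ in turn so that the successive sections of all
these sets remain negligible. At each step we need only avoid a meager
set, so we may begin with any condition and meet any countably many
dense sets. Use the odd steps and Lemma \ref{swlem} to solve SWWKL for
every positive tree computable from finitely many $G_i$. At the steps
that use some $\PP_e$, use Proposition \ref{genprop} to make $G_i$ an
$e$-wise random tree relative to $G_1 \oplus \cdots \oplus G_{i-1}$.
The Turing ideal generated by the $G_i$ satisfies the principles that
are claimed to hold. (For $d=1$, recall that SWWKL implies $\MYC^1$.)

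A perfect tree in this ideal is computable from some $G_1 \oplus \cdots
\oplus G_n$. By Proposition \ref{marttwist} and Theorem
\ref{treetwist}, the forcings $\QQ_1,\ldots,\QQ_n$ are $m$-twisting,
with $m=d$ in case (1) and $m=n$ in case (2). So the tree has $m+1$
distinct paths in the ideal whose join is not $1$-random.
\end{proof}

\begin{corollary}
For each $d \geq 1$, there is a $d$-wise random tree that computes no
$(d+1)$-wise random tree.
\end{corollary}

Combining Theorem \ref{main} with Theorem \ref{wklthm} and Corollary
\ref{deepcor}, we obtain the following.

\begin{corollary}
Over \textup{RCA}$_0$, the principles
$\MYC^1,\MYC^2,\ldots,\textup{MYC-M},\textup{WKL}$ are strictly
increasing in strength. Each of $\MYC^2,\MYC^3,\ldots,\textup{MYC-M}$
is incomparable with each of \textup{SWWKL}, \textup{SPSUB}, and
\textup{WSWWKL}.
\end{corollary}

This corollary settles every implication involving MYC-M or RMYC-M in
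Diagram (7.1) of \cite{HJS}. The part of that diagram below WKL now
looks as follows, with double arrows for strict implications.
\[
\xymatrix@C=18pt@R=12pt{
 & {\textup{WKL}}\ar@{=>}[dl]\ar@{=>}[dr]\\
{\textup{SWWKL}}\ar[dd] & & {\textup{MYC-M}}\ar@{=>}[d]\\
 & & {\vdots}\ar@{=>}[d]\\
{\textup{SPSUB}}\ar[dd]\ar@{=>}[ddrr] & & {\MYC^3}\ar@{=>}[d]\\
 & & {\MYC^2=\textup{RMYC-M}}\ar@{=>}[d]\\
{\textup{WSWWKL}}\ar@{=>}[dr] & & {\MYC^1=\textup{PSUB}}\ar@{=>}[dl]\\
 & {\textup{WWKL}}
}
\]

\section{Open Questions}

The proof of Theorem \ref{negthm} uses many subtrees of a single tree,
and their number grows with the length of the iteration. So it does not
directly apply to the following variant of $\MYC^d$.

\begin{question}
Consider the statement that every closed subset of $(2^\omega)^d$ of
positive measure contains a product of $d$ perfect sets. For $d \geq
2$, is it equivalent to $\MYC^d$ over RCA$_0$?
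\end{question}

Twisting is a property of notions of forcing, and we do not know a
corresponding property of oracles.

\begin{question}
Is there a characterization of the degrees that compute $d$-wise random
trees, for instance in terms of Kolmogorov complexity, that explains
why these classes shrink as $d$ grows?
\end{question}

\begin{thebibliography}{99}

\bibitem{Al} N. Alon, Splitting necklaces, Adv. Math. 63 (1987),
247--253.

\bibitem{ADR} J. Avigad, E. T. Dean, and J. Rute, Algorithmic
randomness, reverse mathematics, and the dominated convergence theorem,
Ann. Pure Appl. Logic 163 (2012), 1854--1864.

\bibitem{BW} G. Barmpalias and W. Wang, Pathwise-randomness and models
of second-order arithmetic, Inform. and Comput. 299 (2024), 105181.

\bibitem{BZ} G. Barmpalias and X. Zhang, Growth and irreducibility in
path-incompressible trees, Inform. and Comput. 297 (2024), 105136.

\bibitem{BP} L. Bienvenu and C. P. Porter, Deep $\Pi^0_1$ classes,
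Bull. Symb. Log. 22 (2016), 249--286.

\bibitem{CLWY} C. T. Chong, W. Li, W. Wang, and Y. Yang, On the
computability of perfect subsets of sets with positive measure, Proc.
Amer. Math. Soc. 147 (2019), 4021--4028.

\bibitem{DH} R. G. Downey and D. R. Hirschfeldt, \emph{Algorithmic
Randomness and Complexity}, Springer, 2010.

\bibitem{ElS} G. Elek and B. Szegedy, A measure-theoretic approach to
the theory of dense hypergraphs, Adv. Math. 231 (2012), 1731--1772.

\bibitem{Er} P. Erd\H{o}s, On extremal problems of graphs and
generalized graphs, Israel J. Math. 2 (1964), 183--190.

\bibitem{ErS} P. Erd\H{o}s and M. Simonovits, Supersaturated graphs and
hypergraphs, Combinatorica 3 (1983), 181--192.

\bibitem{FS} I. Farah and S. Solecki, Extreme amenability of $L_0$, a
Ramsey theorem, and L\'evy groups, J. Funct. Anal. 255 (2008),
471--493.

\bibitem{Go} W. T. Gowers, Hypergraph regularity and the
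multidimensional Szemer\'edi theorem, Ann. of Math. 166 (2007),
897--946.

\bibitem{GMN} N. Greenberg, J. S. Miller, and A. Nies, Highness
properties close to PA completeness, Israel J. Math. 244 (2021),
419--465.

\bibitem{HJS} D. R. Hirschfeldt, C. G. Jockusch, Jr., and P. E. Schupp,
Coarse computability, the density metric, Hausdorff distances between
Turing degrees, perfect trees, and reverse mathematics,
arXiv:2106.13118.

\bibitem{Ka} O. Kallenberg, \emph{Probabilistic Symmetries and
Invariance Principles}, Springer, 2005.

\bibitem{Liu} L. Liu, Upper bound on some hightness notions,
arXiv:2001.09709.

\bibitem{My} J. Mycielski, Algebraic independence and measure, Fund.
Math. 61 (1967), 165--169.

\bibitem{Si} S. G. Simpson, \emph{Subsystems of Second Order
Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{TV} T. Tao and V. H. Vu, \emph{Additive Combinatorics},
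Cambridge University Press, 2006.

\bibitem{Vo} A. Yu. Volovikov, On a topological generalization of the
Tverberg theorem, Math. Notes 59 (1996), 324--326.

\bibitem{Wa} W. Wang, Jumps and iterated jumps of perfect subtrees of
positive trees, arXiv:2610.25769.

\end{thebibliography}

\end{document}
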